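\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\FillRad}{FillRad}

\begin{document}

\title{Wide geodesic loops from a smoothed length functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. Rotman proved that every closed Riemannian manifold $M^n$ has a geodesic
loop with angle $\epsilon$-close to $\pi$ which is a petal of a stationary
geodesic flower, and whose length is bounded in terms of $n$, $\epsilon$ and
either the diameter $d$ or the volume. We give a short proof, in which the
shortening process for nets is replaced by the gradient flow of a smooth
function on a product of copies of $M^n$. The constants improve as well. With
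$a=\lceil 1/\sin\frac{\epsilon}{2}\rceil+1$, we obtain the bounds $2a^nd$ and
$4a^{n(n+3)/2}\FillRad M^n\le 2n\,a^{n(n+3)/2}\vol(M^n)^{1/n}$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M=M^n$ be a closed connected Riemannian manifold. In [G] M. Gromov asked
whether $M$ must have a periodic geodesic of length at most
$c(n)\vol(M)^{1/n}$. The same question can be asked with the diameter in place
of $\vol(M)^{1/n}$. Gromov proved the volume bound for essential manifolds, and
C. Croke [C] proved both bounds for the $2$-sphere. As far as we know, both
questions remain open for spheres of higher dimension.

More is known if singularities are allowed. Curvature-free bounds were found by
S. Sabourau [S] for geodesic loops, by A. Nabutovsky and R. Rotman [NR] for
stationary $1$-cycles, and by Rotman [R1], [R2] for geodesic nets and flowers.
In [R3] Rotman showed that a short loop can be found whose angle is as close to
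$\pi$ as one wishes. The purpose of this paper is to give a simpler proof of
that result.

Throughout, we fix $0<\epsilon\le\pi$ (larger values put no restriction on an
angle) and set
\[
a=\Bigl\lceil \frac{1}{\sin(\epsilon/2)}\Bigr\rceil+1\ge 2 .
\]

\begin{Def}
(a) A non-constant geodesic loop has two outgoing unit tangent vectors at its
base point. Its \emph{angle} $\theta\in[0,\pi]$ is the angle between them. The
loop is \emph{wide} if $\pi-\theta<\epsilon$.

(b) A \emph{stationary geodesic flower} is a finite non-empty family of
non-constant geodesic loops (\emph{petals}) with a common base point and
positive integer multiplicities, such that the outgoing unit tangent vectors,
counted with multiplicities, add up to zero. Its \emph{total length} is also
counted with multiplicities. We call it an \emph{$a$-flower} if the
multiplicities are distinct powers of $a$.
\end{Def}

\begin{Thm}\label{A}
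Let $d$ be the diameter of $M$, and let $q\le n$ be the least positive integer
with $\pi_q(M)\ne0$. Then $M$ has a wide geodesic loop of length at most
$2a^qd$. This loop is a petal of a stationary geodesic flower whose total length
obeys the same bound.
\end{Thm}

\begin{Thm}\label{B}
The manifold $M$ has a wide geodesic loop of length at most
\[
4a^{n(n+3)/2}\FillRad M\le 2n\,a^{n(n+3)/2}\vol(M)^{1/n}.
\]
This loop is a petal of a stationary geodesic flower whose total length obeys
the same bound.
\end{Thm}

These statements imply the main theorems of [R3], where the three bounds are
$2\,q!\,a^qd$, $2(n+1)!^2a^{(n+1)^3}\FillRad M$ and
$2n(n+1)!^2a^{(n+1)^3}\vol(M)^{1/n}$.

We keep the strategy of the earlier work. Obtaining a minimal object as the
obstruction to an impossible extension is Gromov's idea [G]. Filling a simplex
by contracting its $1$-skeleton is due to Rotman [R1]; see also [CLNR, \S3].
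Weighting the edges by powers of $a$ in alphabetical order, so that the vertices
merge and the heaviest petal is wide, is also her idea [R2], [R3].

The technical burden in [R3] is a continuous shortening process for nets whose
edges may collapse, where length is not differentiable. That process is quoted
from [NR], and a Merging Lemma for the degenerate nets is quoted from [R2]. The
later papers of Chambers, Liokumovich, Nabutovsky and Rotman [CLNR] and of
I. Beach [B], which treat unweighted flowers on non-compact manifolds, first
deform nets into flowers and then construct a Birkhoff-type process for flowers.
We need none of these constructions, because of two changes.

\smallskip
\noindent(1) We replace the length of an edge by $\sqrt{E+\eta^2}-\eta$, where
$E$ is its energy. On broken geodesics this is a smooth function of finitely
many points, even when edges collapse, so an ordinary gradient flow does the
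shortening. As $\eta\to0$, critical points converge to nets that are balanced at
\emph{each vertex of the original graph}, whether or not vertices have merged.
The Merging Lemma then reduces to one triangle inequality.

\smallskip
\noindent(2) We label the vertices of the triangulation once, and every edge
keeps its weight in all simplices that contain it. Passing to a face then cannot
increase the functional. This removes the recursive length estimates of [R3],
and a single extension lemma gives both theorems.

\smallskip
The tools in (1) are classical. Broken geodesics are used as in [M, \S16], and
this way of smoothing a distance is familiar from location problems [EWW]. A
different regularization was applied to closed geodesics in [MR].

\medskip
\noindent\textbf{Example.} Give the sides of a triangle the weights $1,a,a^2$.
At a critical point of the smoothed weighted length the sides are geodesics, and
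a side of weight $w$ and length $\ell$ pulls on its endpoints with force
$w\ell/\sqrt{\ell^2+\eta^2}$. The forces balance at each corner, so they all
have the same magnitude, which is less than $1$. Hence the two heavy sides are
shorter than $\eta$. They disappear as $\eta\to0$, but they still transmit the
force from one end of the light side to the other. If the light side survives,
it therefore closes up into a periodic geodesic.

\section{The proof of Theorem \ref{A}.}

We begin with the observation from [R3] that reduces both theorems to finding a
short $a$-flower.

\begin{Lem}\label{wide}
In an $a$-flower, the petal of greatest multiplicity is wide.
\end{Lem}

\begin{proof}
Let this petal have multiplicity $a^s$ and angle $\theta$. The sum of its two
unit vectors has norm $2\cos\frac\theta2$, so stationarity gives
\[
2a^s\cos\tfrac\theta2\le 2\sum_{0\le k<s}a^k<\frac{2a^s}{a-1}.
\]
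Thus $\sin\frac{\pi-\theta}{2}<\frac1{a-1}\le\sin\frac\epsilon2$.
\end{proof}

Fix an integer $m\ge1$ and a number $c>0$. Let $\Delta$ be the simplex with
vertices $0,\dots,m$. List its edges alphabetically,
$01,02,\dots,0m,12,13,\dots$, and give them the weights $1,a,a^2,\dots$ in this
order. Write $w_{ij}=w_{ji}$ for the weight of the edge $ij$, and $W$ for the
sum of all the weights. If $t$ is the largest vertex of a face
$\sigma\subseteq\Delta$ and $i$ is another vertex of $\sigma$, then $it$ is the
last edge of $\sigma$ at $i$. Since $a\ge2$, it follows that
\begin{equation}\label{heavy}
w_{it}>\sum_{j\in\sigma,\ j\ne i,t}w_{ij}.
\end{equation}

Choose an integer $N$ such that $2c/\sqrt N$ is less than the injectivity radius
$\inj M$, and divide every edge of $\Delta$ into $N$ equal parts. Let $V_\sigma$
consist of the vertices of $\sigma$ and the division points on its edges. A
\emph{$\sigma$-net} is a map $x\colon V_\sigma\to M$, that is, a point of the
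closed Riemannian manifold $M^{V_\sigma}$. If $x$ sends the consecutive points
of an edge $e$ to $x_0,\dots,x_N$, put
$E_e(x)=N\sum_{k=1}^N\dist(x_{k-1},x_k)^2$. For $0<\eta\le c/W$ define
\begin{gather*}
L_\sigma=\sum_{e\subseteq\sigma}w_e\sqrt{E_e},\qquad
F_\sigma=\sum_{e\subseteq\sigma}w_e\Bigl(\sqrt{E_e+\eta^2}-\eta\Bigr),\\
X_\sigma=\{x\in M^{V_\sigma}: F_\sigma(x)\le c\}.
\end{gather*}
Both functions are continuous and vanish exactly on the constant nets, and
\begin{equation}\label{compare}
0\le F_\sigma\le L_\sigma\le F_\sigma+\eta W .
\end{equation}
On the compact set $X_\sigma$ we have $\sqrt{E_e}\le 2c$, so consecutive points
are at distance at most $2c/\sqrt N<\inj M$. Hence $F_\sigma$ is smooth near
$X_\sigma$. Moreover, $E_e$ is the energy $\int_0^1|\dot\gamma_e|^2$ of the
broken geodesic $\gamma_e$ with $\gamma_e(k/N)=x_k$ and minimizing pieces.

\begin{Lem}\label{deform}
Suppose that $M$ has no $a$-flower of total length at most $c$, and let $\sigma$
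be a face of $\Delta$. Then for all sufficiently small $\eta$ there is a
homotopy $H_s\colon X_\sigma\to X_\sigma$, $s\in[0,1]$, that fixes the constant
nets, such that $H_0$ is the identity and $H_1$ takes every net to a constant
net.
\end{Lem}

\begin{proof}
The constant nets form the diagonal of $M^{V_\sigma}$. Choose a tubular
neighbourhood $U\subset\{L_\sigma<c\}$ of the diagonal, and then
$\delta\in(0,c)$ with $\{L_\sigma\le2\delta\}\subset U$. By \eqref{compare},
$\{F_\sigma\le\delta\}\subset U\subset X_\sigma$ whenever $\eta\le\delta/W$. If
$F_\sigma$ has no critical value in $[\delta,c]$, its negative gradient flow
carries $X_\sigma$ into $\{F_\sigma\le\delta\}$ in finite time and fixes the
constant nets. Following this flow by the radial retraction of $U$ gives $H$.

So if the lemma fails, there is a sequence $\eta\to0$ with corresponding
critical points satisfying $\delta\le F_\sigma\le c$. We will obtain an
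$a$-flower from them. Note that
\[
dF_\sigma=\sum_e \frac{w_e\,dE_e}{2\sqrt{E_e+\eta^2}},
\]
and apply the first variation formula for energy at a critical point. Varying
the interior division points shows that each $\gamma_e$ is a geodesic, possibly
constant, of length $\sqrt{E_e}$. Varying a vertex $i$ of $\sigma$ gives
\begin{equation}\label{balance}
\sum_{j\in\sigma,\ j\ne i}w_{ij}u_{ij}=0 .
\end{equation}
Here $u_{ij}=v_{ij}/\sqrt{E_{ij}+\eta^2}$, and $v_{ij}$ is the initial velocity
of the edge traversed from $i$ to $j$. We have $|u_{ij}|\le1$, and parallel
transport along the edge takes $u_{ij}$ to $-u_{ji}$.

Pass to a subsequence along which all the $v_{ij}$ and $u_{ij}$ converge in
$TM$, and use the same notation for the limits. The edges converge to geodesics,
whose weighted total length lies in $[\delta,c]$ by \eqref{compare}. Equation
\eqref{balance} and the bound $|u_{ij}|\le1$ persist. On a non-constant limit
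edge, $u_{ij}$ and $u_{ji}$ are the outgoing unit tangent vectors. On a constant
one, $u_{ij}+u_{ji}=0$.

Let $t$ be the largest vertex of $\sigma$. For every other vertex $i$,
\eqref{balance} and \eqref{heavy} give $|u_{it}|<1$, so the edge $it$ is
constant. Thus all vertices lie at one point of $M$. Adding the equations
\eqref{balance} over all $i$, we get
\[
\sum_{i<j}w_{ij}(u_{ij}+u_{ji})=0 ,
\]
and the constant edges contribute nothing to this sum. Some edge is
non-constant, because $\delta>0$. So the non-constant edges, with multiplicities
$w_{ij}$, form an $a$-flower of total length at most $c$, a contradiction.
\end{proof}

Call a finite simplicial complex \emph{labelled} if its vertices carry labels
from $\{0,\dots,m\}$ and adjacent vertices have different labels. The labels
identify each simplex with a face of $\Delta$. In particular, each edge $uv$
receives a weight $w_{uv}$.

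\begin{Lem}\label{extend}
Suppose that $M$ has no $a$-flower of total length at most $c$. Then there is
$\rho>0$ with the following property. Let $P$ be a labelled complex with vertex
set $P^{(0)}$, let $Q$ be a subcomplex, and let $f\colon Q\cup P^{(0)}\to M$ be
a continuous map such that
\begin{itemize}
\item[(a)] $\sum_{uv\subseteq S}w_{uv}\dist(f(u),f(v))\le c$ for every simplex
$S$ of $P$, the sum being over the edges of $S$;
\item[(b)] $f(S)$ has diameter at most $\rho$ for every simplex $S$ of $Q$.
\end{itemize}
Then $f|_Q$ extends to a continuous map $P\to M$.
\end{Lem}

\begin{proof}
Fix one $\eta$ for which Lemma \ref{deform} holds for all faces of $\Delta$. If
$\tau\subset\sigma$ and $x\in X_\sigma$, then the restriction $x|_\tau$ lies in
$X_\tau$, since $F_\tau$ is a partial sum of the non-negative terms of
$F_\sigma$. By induction on $\dim\sigma$ we construct continuous maps
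$\Phi_\sigma\colon X_\sigma\times\sigma\to M$ such that
\begin{itemize}
\item[(i)] $\Phi_\sigma(x,y)=\Phi_\tau(x|_\tau,y)$ whenever
$y\in\tau\subset\sigma$;
\item[(ii)] $\Phi_\sigma(x,y)=p$ if $x$ is the constant net at $p$.
\end{itemize}
For a vertex, (ii) is the definition. For any other face, (i) defines
$\Phi_\sigma$ consistently on $X_\sigma\times\partial\sigma$. Let $b$ be the
barycentre of $\sigma$, and put
\[
\Phi_\sigma\bigl(x,(1-s)y+sb\bigr)=\Phi_\sigma(H_sx,y),
\qquad y\in\partial\sigma,\ s\in[0,1].
\]
At $s=1$ the right side does not depend on $y$, because $H_1x$ is constant. So
$\Phi_\sigma$ is well defined and continuous. It satisfies (ii) because $H_s$
fixes the constant nets.

By (ii) and uniform continuity, there is $0<\rho<\frac12\inj M$ such that, for
every $\sigma$, if a net $x\in X_\sigma$ lies within $2\rho$ of a point $p$,
then $\Phi_\sigma(x,\cdot)$ takes values within $\frac12\inj M$ of $p$.

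Now let $P$, $Q$ and $f$ be given. For each edge $uv$ of $P$, choose a
minimizing geodesic from $f(u)$ to $f(v)$ and divide it into $N$ equal parts. A
simplex $S$, identified with a face $\sigma$, thereby acquires a $\sigma$-net
$x_S$. The sum in (a) equals $L_\sigma(x_S)$, so $x_S\in X_\sigma$. By (i), the
maps $\Phi_\sigma(x_S,\cdot)$ fit together into a continuous map
$g\colon P\to M$.

If $S$ is a simplex of $Q$ and $v$ is one of its vertices, then by (b) the net
$x_S$ lies within $2\rho$ of $f(v)$. Hence
$\dist(g(y),f(y))\le\frac12\inj M+\rho<\inj M$ for all $y\in S$. So $g|_Q$ is
homotopic to $f|_Q$ along minimizing geodesics. By the homotopy extension
property, $f|_Q$ extends to $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $m=q+1$ and $c=2a^qd$. By Lemma \ref{wide}, it suffices to find an
$a$-flower of total length at most $c$. Suppose there is none, and let
$f\colon S^q\to M$ be a non-contractible map.

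Given $\mu>0$, let $Q$ be the barycentric subdivision of a triangulation of
$S^q$ whose simplices have images of diameter at most $\mu$. Give the barycentre
of each $k$-simplex the label $k+1$. Let $P$ be the cone over $Q$. Give its apex
the label $0$, and let $f$ send the apex to any point of $M$.

In a simplex of $P$, the edges at the apex have distinct weights among
$1,a,\dots,a^q$, and all other edges lie in $Q$. So the sum in (a) is at most
\[
(1+a+\dots+a^q)\,d+W\mu .
\]
Since $1+a+\dots+a^q<2a^q$, both (a) and (b) hold when $\mu$ is small. Lemma
\ref{extend} then extends $f|_Q$ over the disc $P$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{B}.}

The map $x\mapsto\dist(x,\cdot)$ embeds $M$ in $L^\infty(M)$ and preserves
distances. We identify $M$ with its image. Gromov's \emph{filling radius}
$\FillRad M$ is the infimum of those $r$ for which the fundamental class $[M]$
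vanishes in the homology of the open $r$-neighbourhood $U_r$ of $M$. The
coefficients are $\mathbb Z$ if $M$ is orientable and $\mathbb Z_2$ otherwise.
The filling radius is positive, since $M$ is a retract of $U_r$ for small $r$.

As in [R3], the volume enters only through Gromov's filling radius inequality
[G], which we quote with Nabutovsky's constant.

\begin{Thm}[{[N, Theorem 1.2]}]\label{C}
Every closed Riemannian manifold $M^n$ satisfies
$\FillRad M^n\le\frac n2\vol(M^n)^{1/n}$.
\end{Thm}

It remains to bound the length of an $a$-flower by the filling radius.

\begin{Thm}\label{D}
The manifold $M$ has an $a$-flower of total length at most
$4a^{n(n+3)/2}\FillRad M$.
\end{Thm}

\begin{proof}
Let $c$ be the stated bound, and suppose that there is no such flower. Take
$m=n+1$. Then $\Delta$ has $\frac{n(n+3)}2+1$ edges, so $W<2a^{n(n+3)/2}$. Hence
we can choose $r>\FillRad M$ with $2rW<c$.

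Triangulate $M$ and order its vertices. The resulting singular fundamental cycle
bounds a singular chain in $U_r$. Gluing the simplices of this chain along equal
faces gives a finite $(n+1)$-dimensional complex $P$ that contains $Q=M$ as a
subcomplex, with $[M]=0$ in $H_n(P)$. It comes with a continuous map
$h\colon P\to U_r$ that is the identity on $M$.

Given $\mu>0$, subdivide $P$ barycentrically until it is a simplicial complex in
which the $h$-image of every simplex has diameter at most $\mu$. Subdivide once
more, and give the barycentre of each $k$-simplex the label $k$.

Let $f$ be the identity on $M$. For each vertex $v$ outside $M$, choose
$f(v)\in M$ with $\|f(v)-h(v)\|_\infty<r$. Then $\dist(f(u),f(v))\le2r+\mu$ for
every edge $uv$, so the sum in (a) is at most $(2r+\mu)W$. Both (a) and (b) hold
when $\mu$ is small, and Lemma \ref{extend} gives a retraction $P\to M$. This is
impossible, since $[M]$ is non-zero in $H_n(M)$ and zero in $H_n(P)$.
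\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{wide}, the flower given by Theorem \ref{D} has a wide petal.
Theorem \ref{C} converts the filling radius bound into the volume bound.
\end{proof}

\end{document}
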